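\documentclass[12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{observation}{Observation}
\def\calL{\mathcal{L}}

\begin{document}

\title{The Approximability of Radius- and Diameter-Optimally Augmenting Graphs in a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be an $n$-vertex graph embedded in a metric space. We study how well one can choose $k$ new edges to minimize the radius or the diameter of $G$. Greedy algorithms achieve the ratios $3$ and $4$, respectively, and the radius was known to be hard to approximate below $5/3$. We prove that the ratio $3$ for the radius is optimal unless P${}={}$NP, even on a line. For the diameter, we rule out every ratio below $7/2$ under the Exponential Time Hypothesis. Both bounds hold even if $O(k)$ edges may be added, and with $O(k)$ edges we achieve the ratio $11/3$ for the diameter. For both objectives, we also show that the asymptotically optimal ratio is $2$ with unit lengths, and that the ratio $n^{1-\epsilon}$ is NP-hard without the triangle inequality.
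\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about adding a given number of edges to a graph so that its radius or its diameter becomes as small as possible.

Let $G=(V,E)$ be a connected graph whose $n$ vertices are points of a metric space. We write $|uv|$ for the metric distance between $u$ and $v$, which is also the length of the edge $e(u,v)$. An edge that is not in $E$ is a {\em shortcut}, and $G+F$ is the graph obtained by adding a set $F$ of shortcuts. The {\em diameter} of a graph is the largest shortest-path distance between two vertices. Its {\em radius} is the smallest $r$ such that all vertices are within distance $r$ of one {\em center}. Our results hold both when the center must be a vertex and when it may lie inside an edge.

Given $G$ and $k\geq 1$, let $r^*$ and $D^*$ be the minimum radius and the minimum diameter of $G+F$ over all $F$ with $|F|\leq k$. A {\em $(c,\rho)$-approximation} for the radius (resp., diameter) is a polynomial-time algorithm that adds at most $ck$ shortcuts and achieves radius at most $\rho r^*$ (resp., diameter at most $\rho D^*$). A $(1,3)$-approximation for the radius and a $(1,4)$-approximation for the diameter are known. We prove the following for all constants $c\geq 1$ and $\epsilon>0$.

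\begin{enumerate}
\item
Unless P${}={}$NP, neither objective has a $(c,3-\epsilon)$-approximation, even if the metric space is the real line. The approximation threshold of the radius is therefore exactly $3$.
\item
Under the Exponential Time Hypothesis (ETH), the diameter has no $(c,7/2-\epsilon)$-approximation. It is thus strictly harder to approximate than the radius.
\item
The diameter has a $(37,11/3)$-approximation.
\end{enumerate}

We do not determine the exact threshold for the diameter in general metric spaces. Under ETH, it lies in $[7/2,4]$ with $k$ shortcuts and in $[7/2,11/3]$ with $O(k)$ shortcuts.

We also treat the other two standard models of edge lengths. If all edges and shortcuts have length $1$, then neither objective has a $(c,2-\epsilon)$-approximation unless P${}={}$NP, even with a constant additive error. If the lengths are arbitrary, then both objectives are NP-hard to approximate within $n^{1-\epsilon}$, on instances with $k<n$. The known ratios $2+2/D^*$ and $3k+2$ for the diameter in these models are hence essentially optimal.

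\subsection{Related Work}

The case of one shortcut is well understood for paths and trees. Johnson and Wang~\cite{JW} minimized the radius of a path in $O(n)$ time. Wang and Zhao~\cite{WZ} did the same when the center must be a vertex, and Gudmundsson and Sha~\cite{GS} extended the problem to trees. For the diameter, the algorithms of Gro{\ss}e et al.~\cite{Grosse} were improved to $O(n\log n)$ time by Wang~\cite{Wang} for paths and by Bil\`o~\cite{Bilo} for trees.

For $k$ shortcuts in a general metric graph, Gudmundsson, Sha, and Yao~\cite{GSY} gave a $3$-approximation for the radius and proved that the ratio $5/3-\epsilon$ is NP-hard. The ratio $4$ for the diameter is achieved by the algorithm of Li, McCormick, and Simchi-Levi~\cite{LMS}. Its metric analysis is due to Bil\`o et al.~\cite{BGLP}; it is stated for trees but applies to all graphs.

For unit lengths, Bil\`o, Gual\`a, and Proietti~\cite{BGP} showed that the algorithm of~\cite{LMS} gives diameter at most $2D^*+2$, and they proved hardness factors approaching $5/3$. They obtained factors approaching $2$ for weighted graphs in which all shortcuts have the same length. For arbitrary lengths, Frati et al.~\cite{FGGM} achieved the ratio $3k+2$ in polynomial time and the ratio $4$ in time exponential in $k$. We know of no earlier hardness factor above $2$ in any of these models.

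Our reductions build on ideas from other problems. Layered set cover instances were used by Chuzhoy et al.~\cite{Chuzhoy} for asymmetric $k$-center and for the factor $3-\epsilon$ for $k$-center with costs. Lemma~\ref{lem:layers} is a bounded-degree version of their construction. Lemma~\ref{lem:hyper} is a weak form of the hypergraph cover theorem of Dinur et al.~\cite{DGKR}. Lemma~\ref{lem:hitting} follows the method of Karthik, Laekhanukit, and Manurangsi~\cite{KLM}, with Feige's partition system~\cite{Feige}. We prove all three lemmas in the form that we need. The recursion in Section~\ref{sec:unit} is close to the one that Jin et al.~\cite{JKVW} used for $k$-center in unweighted graphs.

\subsection{Our Approach}

A natural reduction from set cover lets each shortcut connect the center to a chosen set. The difficulty is that the unchosen sets are vertices too, so they must also be close to the center. Edges of $G$ that keep them close give every element a short route for free. We instead make the sets into the elements of another hard covering instance, and arrange that the two instances fail together. This gives the factor $3$.

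To go beyond $3$, we use the fact that a graph of small diameter need not have a good center: different pairs of vertices may meet at different {\em hubs}. In our instances, finding a few hubs that serve all pairs is a hitting set problem, and reaching a hub is a layered covering problem. If the input formula is satisfiable, then every two vertices meet at a hub and the diameter is $2$. Otherwise, some pair loses $2$ at each end because the covers fail, and loses $1$ more because the hitting set fails. Its distance is then at least $7$.

Our algorithm also uses many hubs. It selects them greedily, as for min-sum set cover~\cite{FLT}, and joins each cluster of $G$ to the successive hubs until one of them is close to it. A linear program identifies the clusters that need this treatment and bounds the number of shortcuts.

\paragraph{Outline.} Section~\ref{sec:pre} fixes notation and states the results that we cite. Section~\ref{sec:radius} proves the lower bound of $3$, and Section~\ref{sec:diameter} the lower bound of $7/2$. The algorithm is in Section~\ref{sec:algo}. Section~\ref{sec:other} deals with unit lengths and arbitrary lengths.

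\section{Preliminaries}
\label{sec:pre}

Let $[m]=\{1,\ldots,m\}$. We write $d_H(u,v)$ for the shortest-path distance in a graph $H$, and $B(v,r)$ for the set $\{u\in V: d_G(u,v)\leq r\}$. In the metric model, every path from $u$ to $v$ has length at least $|uv|$. Under either definition of the center, the radius is at least half the diameter. We assume that $c$ is an integer, and $\varphi$ always denotes a 3-CNF formula with $N$ clauses.

For convenience, our reductions place several vertices at the same point. On a line, we can separate them by moving each vertex by less than $\eta/(2n)$, for a small $\eta>0$. In a general metric space, we can put coincident vertices at distance $\eta/n$. Either change alters the length of a simple path by at most $\eta$, so all gaps are preserved up to an arbitrarily small error.

We use the following three known facts.

\paragraph{Label cover.}
An instance consists of a bipartite graph with sides $U$ and $W$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A labeling $\sigma:U\cup W\to\Sigma$ {\em satisfies} $e=(u,w)$ if $\pi_e(\sigma(u))=\sigma(w)$. For every $\eta>0$, there is a polynomial-time reduction from $\varphi$ to an instance with these properties~\cite{ALMSS,Feige,Raz}. All vertices of $U$ have the same positive degree, and $|\Sigma|$ and all degrees are bounded by a function of $\eta$. If $\varphi$ is satisfiable, then some labeling satisfies all edges. Otherwise, no labeling satisfies an $\eta$ fraction of them.

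\paragraph{ETH.}
By the sparsification lemma~\cite{IPZ}, ETH implies that for some $\gamma>0$ the satisfiability of $\varphi$ cannot be decided in $O(2^{\gamma N})$ time.

\paragraph{Farthest points.}
Start with any vertex, and repeatedly select a vertex that is farthest in $G$ from those already selected. After $k+1$ vertices have been selected, every vertex is within distance $D^*$ of one of them in $G$~\cite[Lemma~3]{FGGM}. Since $|uv|\leq D^*$ for all $u,v\in V$, a star on the selected vertices gives diameter at most $4D^*$.

\section{The Lower Bound for the Radius}
\label{sec:radius}

A {\em layered graph} has layers $V_1,\ldots,V_h$, and each of its edges joins two consecutive layers. The neighbors of $v\in V_{i+1}$ in $V_i$ are the {\em parents} of $v$, and {\em ancestors} are defined accordingly. We require that every vertex outside $V_1$ has a parent. A {\em cover} is a subset of $V_1\cup\cdots\cup V_{h-1}$ that contains a parent of every vertex outside $V_1$. For a vertex set $Z$, a vertex of the last layer is {\em $Z$-clean} if neither it nor any of its ancestors is in $Z$.

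The next lemma is proved in Section~\ref{sec:layers}.

\begin{lemma}\label{lem:layers}
For all integers $h,q\geq 1$, there are an integer $\Delta\geq 2$ and a polynomial-time algorithm that maps $\varphi$ to a layered graph $\calL$ with $h$ layers and an integer $\kappa\geq 1$ such that:
\begin{enumerate}
\item All degrees are at most $\Delta$, and $|V_h|\leq\Delta\kappa$.
\item If $\varphi$ is satisfiable, then $\calL$ has a cover of size at most $\kappa$.
\item Otherwise, for every set $Z$ there are at least $q\kappa-|Z|$ vertices that are $Z$-clean.
\end{enumerate}
\end{lemma}

Note that the disjoint union of $j$ copies of $\calL$ has the same three properties, with $j\kappa$ in place of $\kappa$.

\subsection{The Proof of Lemma~\ref{lem:layers}}
\label{sec:layers}

Each new layer will come from the following hypergraph.

\begin{lemma}\label{lem:hyper}
For every integer $p\geq 2$, there are an integer $\Delta'$ and a polynomial-time algorithm that maps $\varphi$ to a hypergraph such that:
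\begin{enumerate}
\item Every hyperedge has between $1$ and $\Delta'$ vertices, and every vertex is in at most $\Delta'$ hyperedges.
\item If $\varphi$ is satisfiable, then some set consisting of a $1/p$ fraction of the vertices meets all hyperedges.
\item Otherwise, every set with at least a $1/p$ fraction of the vertices contains a hyperedge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=p\ln(2p)$, and take the label cover instance with $\eta=1/(2pt^2)$. The vertices are the pairs $(u,f)$ with $u\in U$ and $f:\Sigma\to[p]$. Those with first coordinate $u$ form the {\em block} of $u$. For a nonempty subset $A$ of this block, define
$$L(A)=\{a\in\Sigma: f(a)\neq 1\text{ for all }(u,f)\in A\}.$$
Consider two edges $e=(u,w)$ and $e'=(u',w)$, possibly equal, and nonempty subsets $A$ and $A'$ of the blocks of $u$ and $u'$. We make $A\cup A'$ a hyperedge whenever $\pi_e(L(A))\cap\pi_{e'}(L(A'))=\emptyset$. Property~1 holds because the block sizes and the degrees are bounded.

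Suppose $\sigma$ satisfies all edges. The set $\{(u,f): f(\sigma(u))=1\}$ has a $1/p$ fraction of the vertices. If it missed a hyperedge $A\cup A'$, then $\sigma(u)\in L(A)$ and $\sigma(u')\in L(A')$. Both projections would then contain $\sigma(w)$, which is impossible. This proves Property~2.

Now suppose that a set $I$ has at least a $1/p$ fraction of the vertices and contains no hyperedge. Let $I_u$ be its part in the block of $u$, and call $u$ {\em good} if $I_u$ is at least a $1/(2p)$ fraction of the block. At least a $1/(2p)$ fraction of $U$ is good. For a good $u$, we have $1/(2p)\leq(1-1/p)^{|L(I_u)|}$, so $|L(I_u)|\leq t$. For any edges $e=(u,w)$ and $e'=(u',w)$ with $u,u'$ good, the sets $\pi_e(L(I_u))$ and $\pi_{e'}(L(I_{u'}))$ intersect, since $I_u\cup I_{u'}$ is not a hyperedge. In particular, they are nonempty.

Label each good $u$ by a random element of $L(I_u)$. For each $w$ with a good neighbor, fix an edge $e'=(u',w)$ with $u'$ good, and label $w$ by a random element of $\pi_{e'}(L(I_{u'}))$. Every edge at a good vertex is satisfied with probability at least $1/t^2$. Hence some labeling satisfies an $\eta$ fraction of the edges, and $\varphi$ is satisfiable. \qed
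\end{proof}

We prove Lemma~\ref{lem:layers} by induction on $h$. For $h=1$, take $q$ isolated vertices and $\kappa=1$.

To obtain $h+1$ layers, apply the lemma with $h$ and $4q$, which gives $\Delta$, $\calL$, and $\kappa$. Then apply Lemma~\ref{lem:hyper} with $p=\Delta$. By averaging, the properties of the hypergraph are also preserved under taking disjoint copies. After taking copies of both objects and updating $\kappa$, we may thus assume that the vertex set of the hypergraph is $V_h$. For each hyperedge, we create $2q\Delta'$ vertices of $V_{h+1}$ whose parents are the vertices of that hyperedge. We claim that the new graph has the three properties with $2\kappa$ in place of $\kappa$.

Property~1 holds with a larger constant. If $\varphi$ is satisfiable, then $|V_h|/\Delta\leq\kappa$ vertices meet all hyperedges. Adding them to a cover of $\calL$ gives Property~2.

Suppose $\varphi$ is unsatisfiable. Property~3 is trivial if $|Z|\geq 2q\kappa$. Otherwise, at least $4q\kappa-|Z|\geq 2\kappa$ vertices of $V_h$ are $Z$-clean in $\calL$. Any $\kappa$ of them contain a hyperedge, so we can greedily find at least $\kappa/\Delta'$ disjoint hyperedges among them. These hyperedges give at least $2q\kappa$ vertices of $V_{h+1}$, each of which is $Z$-clean unless it is in $Z$. This completes the proof of Lemma~\ref{lem:layers}.

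\subsection{The Reduction}

Apply Lemma~\ref{lem:layers} with $h=3$ and $q=5c$, and let $k=2\kappa$. The graph $G$ lies on the real line. It has a vertex $s$ at $0$, a right half, and a left half.

In the right half, the vertices of $V_1\cup V_2$ are at $0$ and those of $V_3$ are at $2$. At coordinate $1$ we place a {\em relay} $z_0$, and a relay $z_b$ for each $b\in V_2$. The edges are as follows.
\begin{itemize}
\item The relay $z_0$ is adjacent to $s$ and to all of $V_1$.
\item Each relay $z_b$ is adjacent to $b$ and to the parents of $b$.
\item Each vertex of $V_3$ is adjacent to its parents.
\end{itemize}
The left half is a copy of the right half reflected about $0$, attached to the same vertex $s$.

\begin{lemma}\label{lem:line}
If $\varphi$ is satisfiable, then $k$ shortcuts suffice to bring all vertices within distance $2$ of $s$. Otherwise, $G+F$ has diameter at least $12$ whenever $|F|\leq ck$.
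\end{lemma}
\begin{proof}
If $\varphi$ is satisfiable, join $s$ to a cover of size at most $\kappa$ in each half. These shortcuts have length $0$. The vertices of $\{z_0\}\cup V_1$ are within distance $2$ of $s$ already in $G$. Every other vertex of either half is within distance $2$ of the cover in $G$.

Suppose $\varphi$ is unsatisfiable and $|F|\leq ck$. An {\em exit} is $s$ or an endpoint of a shortcut of $F$. Let $Z$ consist of the endpoints in the three layers of the right half, together with each $b$ in that half for which $z_b$ is an endpoint. Since $|Z|\leq 4c\kappa<q\kappa$, some $x\in V_3$ is $Z$-clean.

None of $x$, its ancestors, and the relays $z_b$ of its parents $b$ is an exit. The only other vertices at distance less than $6$ from $x$ in $G$ are vertices of $V_3$ at distance $4$ and relays at distance $5$. Their coordinates are $2$ and $1$, respectively. Therefore,
\begin{equation}\label{equ:line}
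d_G(x,u)\geq 6-|us|\qquad\text{for every exit }u.
\end{equation}
The left half has a vertex $y$ with the same property.

Every path from $x$ to $y$ in $G+F$ contains an exit. Let $u$ be the first one and $v$ the last. The parts before $u$ and after $v$ use only edges of $G$ and do not pass through $s$. So $s$ lies between $u$ and $v$ on the line, and $|uv|=|us|+|sv|$. By~\eqref{equ:line}, the path has length at least $(6-|us|)+|uv|+(6-|sv|)=12$. \qed
\end{proof}

\paragraph{Remark.}
For completeness, we check that the ratio $3$ of~\cite{GSY} is attainable under both definitions of the center. Try every edge or shortcut $e(u,v)$ that may contain the optimal center $o$, with $u=v$ if $o$ is a vertex. Add it if it is a shortcut, and let $k'$ be the remaining budget. Starting from $\{u,v\}$, select $k'$ farthest points $x_1,\ldots,x_{k'}$ in $G$. Orient the other optimal shortcuts along a shortest-path tree from $o$. In $G$, every vertex is within distance $r^*$ of $\{u,v\}$ or of one of their at most $k'$ heads. By the pigeonhole principle, every vertex is then within distance $2r^*$ of $\{u,v,x_1,\ldots,x_{k'}\}$. Moreover, $\min\{|ou|+|ux_i|,|ov|+|vx_i|\}\leq r^*$ for each $i$. The points for which the first term is the minimum form a prefix in the order of $|ux_i|-|vx_i|$. We try all prefixes, joining the prefix to $u$ and the other points to $v$. One of the resulting graphs has radius at most $3r^*$.

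\paragraph{Summary.}
If $\varphi$ is satisfiable, then $r^*\leq 2$ and $D^*\leq 4$. Otherwise, any $ck$ shortcuts leave the radius at least $6$ and the diameter at least $12$.

\begin{theorem}\label{theo:radius}
Unless P${}={}$NP, for all constants $c\geq 1$ and $\epsilon>0$, neither the radius nor the diameter has a $(c,3-\epsilon)$-approximation, even for graphs embedded in the real line. In particular, $3$ is the optimal approximation ratio for the radius.
\end{theorem}

On a line, the bound is also tight for the diameter: joining the $k+1$ farthest points in left-to-right order gives diameter at most $3D^*$. In $\mathbb{R}^d$ with $d$ fixed, joining them by a $(1+\epsilon)$-spanner of linear size~\cite{NS} gives the ratio $3+\epsilon$ with $O(k)$ shortcuts. We show next that general metric spaces are harder.

\section{The Lower Bound for the Diameter}
\label{sec:diameter}

We need a hitting set instance in which every small set misses a constant fraction of the constraints. The following lemma is proved in Section~\ref{sec:hitting}.

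\begin{lemma}\label{lem:hitting}
For all integers $m,g\geq 2$, there are a constant $\delta>0$ and an algorithm that maps $\varphi$ to a set $T$ and a list $A_1,\ldots,A_\ell$ of subsets of $T$, with $\ell>2g/\delta$, such that:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then some set of $m$ elements of $T$ meets every $A_i$.
\item Otherwise, every set of at most $g$ elements of $T$ is disjoint from $A_i$ for at least $\delta\ell$ indices $i$.
\end{enumerate}
The running time is $2^{O(N/m)}\cdot\mathrm{poly}(N)$, where the constant in $O(N/m)$ is absolute.
\end{lemma}

\subsection{The Proof of Lemma~\ref{lem:hitting}}
\label{sec:hitting}

Split the clauses into $m$ groups, each of which involves at most $\nu=3\lceil N/m\rceil$ variables. Let $T_j$ be the set of assignments to the variables of group $j$ that satisfy this group. Let $T$ be the disjoint union of $T_1,\ldots,T_m$. For $\tau\in T_j$ and $j'\neq j$, let $\tau[j']\in\{0,1\}^\nu$ list the values of $\tau$ on the variables shared by groups $j$ and $j'$, in a fixed order and padded with zeros. Then $\varphi$ is satisfiable if and only if there are $\tau_j\in T_j$, for $j\in[m]$, with $\tau_j[j']=\tau_{j'}[j]$ for all $j\neq j'$.

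Let $b=\lceil 2\log_2 g\rceil$, and consider the $2^{\nu+b-1}$ Toeplitz matrices $H$ of size $b\times\nu$ over $\mathbb{F}_2$. For $x\neq 0$, the coordinates of $Hx$ are linearly independent forms in the diagonals of $H$, because their coefficient vectors are distinct shifts of one nonzero vector. So two distinct strings have the same image under a $2^{-b}\leq 1/g^2$ fraction of the matrices.

A {\em table} $\theta$ assigns a string $\theta_{\{j,j'\}}\in\{0,1\}^b$ to each pair of groups. The set $\Theta$ of all tables has constant size. We say that $\tau\in T_j$ {\em fits} $(H,\theta)$ if $H\tau[j']=\theta_{\{j,j'\}}$ for all $j'\neq j$. For each matrix $H$ and each function $\psi:\Theta\to[m]$, our list contains the set
$$A_{H,\psi}=\bigcup_{\theta\in\Theta}\{\tau\in T_{\psi(\theta)}:\tau\text{ fits }(H,\theta)\}.$$
Let $\delta=1/(2m^{|\Theta|})$. We repeat the whole list a constant number of times so that $\ell>2g/\delta$. Both $|T|$ and $\ell$ are at most a constant times $2^{3N/m}$, which gives the running time.

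If $\varphi$ is satisfiable, let $\tau_1,\ldots,\tau_m$ be the restrictions of a satisfying assignment. For each $H$, there is one table $\theta$ such that all of them fit $(H,\theta)$. Hence $\tau_{\psi(\theta)}\in A_{H,\psi}$ for every $\psi$.

Suppose $\varphi$ is unsatisfiable, and let $T'\subseteq T$ have at most $g$ elements. Call $H$ {\em faithful} if $H\tau[j']=H\tau'[j]$ implies $\tau[j']=\tau'[j]$ for all $j\neq j'$, $\tau\in T'\cap T_j$, and $\tau'\in T'\cap T_{j'}$. By the union bound, at least half of the matrices are faithful. Fix one of them. For each table $\theta$, there is an index $j$ such that no element of $T'\cap T_j$ fits $(H,\theta)$, since otherwise we would obtain a satisfying assignment. Let $\psi(\theta)$ be this index. Then $T'\cap A_{H,\psi}=\emptyset$. Thus $T'$ misses at least a $\delta$ fraction of the list, and Lemma~\ref{lem:hitting} follows.

\subsection{The Reduction}

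Fix $c$ and $m\geq 2$. We choose the other parameters in the following order.
\begin{enumerate}
\item Apply Lemma~\ref{lem:layers} with $h=4$ and $q=8c(m+4)$. This gives $\calL_Y$, $\kappa_Y$, and a degree bound $\Delta$.
\item Apply Lemma~\ref{lem:hitting} with $m$ and $g=2(\Delta+1)^3$. This gives $\delta$, $T$, and $A_1,\ldots,A_\ell$.
\item Apply Lemma~\ref{lem:layers} with $h=4$ and $q'=\lceil q/\delta\rceil$. This gives $\calL_X$ and $\kappa_X$.
\end{enumerate}
Replace $\calL_Y$ by $\ell\kappa_X$ disjoint copies and $\calL_X$ by $\kappa_Y$ disjoint copies. The updated values satisfy $\kappa_Y=\ell\kappa_X$. We call this number $\kappa$ and set $k=2(m+4)\kappa$.

The {\em hubs} are the elements of $T$ and of a further set $K=\{\alpha_1,\alpha_2,\beta_1,\beta_2\}$. Each hub $t$ is a point of the metric space and holds a {\em root} vertex $s_t$. All roots are pairwise adjacent in $G$.

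The rest of $G$ consists of {\em gadgets}. A gadget is specified by a graph with four layers and a set $\Lambda$ of hubs. Each vertex of $V_4$ becomes a {\em client}, placed at a new point that holds no other vertex. Each $v\in V_3$ has a copy $(v,t)$ at every hub $t\in\Lambda$. Each $v\in V_1\cup V_2$ has a copy $(v,t)$ at every hub $t\in K$. The edges are as follows.
\begin{itemize}
\item A client is adjacent to all copies of its parents.
\item For $v\in V_2\cup V_3$, the copy $(v,t)$ is adjacent to $(u,t')$ for all parents $u$ of $v$ and all $t'\in K\setminus\{t\}$.
\item For $v\in V_1$, the copy $(v,t)$ is adjacent to $s_{t'}$ for all $t'\in K\setminus\{t\}$.
\end{itemize}
For each $i\in[\ell]$, we build a gadget $X_i$ from $\calL_X$ and $\Lambda_i=A_i\cup\{\alpha_1,\alpha_2\}$. We also build one gadget $Y$ from $\calL_Y$ and $\Lambda_Y=T\cup\{\beta_1,\beta_2\}$. Note that $\Lambda_i\cap\Lambda_Y=A_i$.

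Two distinct hubs are at metric distance $1$. A client is at distance $1$ from the hubs in the set $\Lambda$ of its gadget. All other pairs of distinct points are at distance $2$. The triangle inequality holds because all nonzero distances are $1$ or $2$. The graph $G$ is connected, and all its edges have length $1$.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $D^*\leq 2$.
\end{lemma}
\begin{proof}
Let $T^*$ be a set of $m$ elements that meets every $A_i$. In each gadget, take the cover given by Lemma~\ref{lem:layers}. Join $(v,t)$ to $s_t$ whenever $v$ is in the cover, $t\in K\cup T^*$, and this copy exists. We have added at most $(m+4)(\kappa_Y+\ell\kappa_X)=k$ shortcuts, all of length $0$.

Say that a vertex {\em sees} $t$ if it is now within distance $1$ of $s_t$. A client of $X_i$ sees $\alpha_1$, $\alpha_2$, and at least one hub of $T^*$. A client of $Y$ sees $\beta_1$, $\beta_2$, and all of $T^*$. Every other vertex sees at least three of the four hubs of $K$. Hence every two vertices see a common hub. \qed
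\end{proof}

From now on, suppose that $\varphi$ is unsatisfiable and $|F|\leq ck$. Then $F$ has at most $2|F|\leq q\kappa/2$ endpoints. For a gadget $\Gamma$, let $Z$ be the set of vertices of its layered graph that are endpoints of $F$ or have a copy that is one. A client of $\Gamma$ is {\em clean} if it is $Z$-clean.

Let $\rho_\Gamma(u)$ be the metric distance from a vertex $u$ to the nearest client of $\Gamma$. It is $0$ if $u$ is a client of $\Gamma$, it is $1$ if $u$ lies at a hub in the set $\Lambda$ of $\Gamma$, and it is $2$ otherwise.

\begin{observation}\label{obser:clean}
If $x$ is a clean client of $\Gamma$ and $u$ is an endpoint of $F$, then $d_G(x,u)\geq 2+\rho_\Gamma(u)$.
\end{observation}
\begin{proof}
We may assume that $d_G(x,u)\leq 3$. The vertex $u$ is neither $x$ nor a copy of an ancestor of $x$. So it is either a client of $\Gamma$ at distance $2$, with $\rho_\Gamma(u)=0$, or a copy in $\Gamma$ of a vertex of $V_3$ at distance $3$, with $\rho_\Gamma(u)=1$. \qed
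\end{proof}

For a client $y$ of $Y$, let $F_y$ be the set of shortcuts of $F$ with an endpoint in $B(y,3)$.

\begin{lemma}\label{lem:pair}
There are a clean client $y$ of $Y$, an index $i$, and a clean client $x$ of $X_i$ such that no endpoint of $F_y$ is a client of $X_i$ or lies at a hub of $A_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:layers}, the gadget $Y$ has at least $q\kappa/2\geq 2|F|$ clean clients. A path of length at most $3$ in $G$ that starts at a client of $Y$ projects to a walk in $\calL_Y$. So every vertex lies in $B(y,3)$ for at most $(\Delta+1)^3$ clients $y$ of $Y$, and $\sum_y|F_y|\leq 2|F|(\Delta+1)^3$. We can therefore choose a clean $y$ with $|F_y|\leq(\Delta+1)^3$.

The set $F_y$ has at most $g$ endpoints. By Lemma~\ref{lem:hitting}, the hubs holding them miss $A_i$ for at least $\delta\ell$ indices $i$. We discard the at most $g$ indices for which one of these endpoints is a client of $X_i$. More than $\delta\ell/2$ indices remain. If each remaining $X_i$ contained at least $q'\kappa_X$ endpoints of $F$, then $F$ would have more than $\delta\ell q'\kappa_X/2\geq q\kappa/2$ endpoints. So some remaining $X_i$ contains fewer, and it has a clean client by Lemma~\ref{lem:layers}. \qed
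\end{proof}

\begin{lemma}\label{lem:no}
The clients $x$ and $y$ of Lemma~\ref{lem:pair} satisfy $d_{G+F}(x,y)\geq 7$.
\end{lemma}
\begin{proof}
All lengths are integers, so suppose that some path from $x$ to $y$ has length at most $6$. In $G$, the gadgets are connected only through the roots, and hence $d_G(x,y)\geq 8$. The path must therefore use a shortcut. Let its first shortcut start at $u$, and let its last shortcut go from $w$ to $v$. Then
$$d_G(x,u)+|uw|+|wv|+d_G(v,y)\leq 6.$$
Observation~\ref{obser:clean} and the triangle inequality give $d_G(x,u)+|uw|\geq 2+\rho_{X_i}(w)$. Thus,
\begin{equation}\label{equ:last}
\rho_{X_i}(w)+|wv|+d_G(v,y)\leq 4.
\end{equation}
Since $w\neq v$ and a client shares its point with no other vertex, we have both $\rho_{X_i}(w)+|wv|\geq 1$ and $|wv|+\rho_Y(v)\geq 1$.

The first of these inequalities and~\eqref{equ:last} give $d_G(v,y)\leq 3$. So $w$ is an endpoint of $F_y$. By Lemma~\ref{lem:pair}, it is not a client of $X_i$, that is, $\rho_{X_i}(w)\geq 1$. Applying Observation~\ref{obser:clean} to $y$ in~\eqref{equ:last}, we get
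$$\rho_{X_i}(w)+\bigl(|wv|+\rho_Y(v)\bigr)\leq 2.$$
Both summands are at least $1$, so both equal $1$. Hence $w$ lies at a hub of $\Lambda_i$. Since $\rho_Y(w)\leq|wv|+\rho_Y(v)=1$, this hub is also in $\Lambda_Y$. It thus belongs to $A_i$, which contradicts Lemma~\ref{lem:pair}. \qed
\end{proof}

\paragraph{Summary.}
Suppose a $(c,7/2-\epsilon)$-approximation runs in $O(n^a)$ time on our instances. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the diameter of its output tells whether $\varphi$ is satisfiable. For fixed $c$ and $m$, the instance is built in $2^{O(N/m)}\cdot\mathrm{poly}(N)$ time, with an absolute constant in $O(N/m)$. So we decide $\varphi$ in $2^{O(aN/m)}\cdot\mathrm{poly}(N)$ time. The exponent $a$ does not depend on $m$, and a large enough $m$ contradicts ETH.

\begin{theorem}\label{theo:diameter}
Assuming ETH, for all constants $c\geq 1$ and $\epsilon>0$, the diameter has no $(c,7/2-\epsilon)$-approximation.
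\end{theorem}

\section{Our Algorithm for the Diameter}
\label{sec:algo}

We now show that $O(k)$ shortcuts suffice to beat the ratio $4$. For a value $D$ and vertices $x,y$, define
$$I(x,y)=\{p\in B(x,D/2): d_G(x,p)+|py|\leq D\}.$$
For weights $\mu:V\to\mathbb{R}_{\geq 0}$, let $\mu(S)=\sum_{p\in S}\mu(p)$. We call $D$ {\em admissible} if $|xy|\leq D$ for all $x,y\in V$ and there are weights with $\mu(V)\leq 2k$ such that
\begin{equation}\label{equ:lp}
\mu(I(x,y))+\mu(I(y,x))\geq 1\qquad\text{whenever }d_G(x,y)>D.
\end{equation}

\begin{lemma}\label{lem:lp}
An admissible value $D\leq D^*$ and its weights $\mu$ can be found in polynomial time.
\end{lemma}
\begin{proof}
We first show that $D^*$ is admissible. Give weight $1$ to each endpoint of an optimal set of shortcuts, and weight $0$ to all other vertices. If $d_G(x,y)>D^*$, then a shortest path from $x$ to $y$ in the optimal graph uses a shortcut. Its part before the first shortcut or its part after the last one has length at most $D^*/2$. The corresponding endpoint is in $I(x,y)$ or in $I(y,x)$.

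The conditions depend on $D$ only through which of the $O(n^3)$ numbers $d_G(x,y)$, $2d_G(x,y)$, and $d_G(x,p)+|py|$ are at most $D$. So the largest of these numbers that does not exceed $D^*$ is admissible. We test all of them by linear programming and return the smallest admissible one. \qed
\end{proof}

Fix these $D$ and $\mu$. A vertex $v$ is {\em heavy} if $\mu(B(v,D/3))\geq 1/6$, and {\em light} otherwise. The algorithm has three steps. To {\em join} two vertices means to add a shortcut between them unless they are equal or already adjacent.

\begin{enumerate}
\item Choose a maximal set $X$ of heavy vertices whose pairwise distances in $G$ exceed $2D/3$. Choose a maximal set $Y$ of light vertices whose pairwise distances in $G$ exceed $D$.
\item Set $R=Y$, and perform rounds $j=1,2,\ldots$ until $R$ is empty. In round $j$, choose $t_j\in V$ to maximize the number of $y\in R$ with $|t_jy|\leq 2D/3$. Join $t_j$ to {\em all} vertices of $R$. Then remove from $R$ those with $|t_jy|\leq 2D/3$.
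\item Join $t_1$ to all vertices of $X$. If $Y$ is empty, then $t_1$ is an arbitrary vertex.
\end{enumerate}

Every round removes at least one vertex, since $t_j$ may be chosen in $R$.

\begin{lemma}\label{lem:ratio}
The resulting graph has diameter at most $11D/3$.
\end{lemma}
\begin{proof}
Every edge has length at most $D$. By maximality, each heavy vertex is within distance $2D/3$ of $X$, and thus within distance $5D/3$ of $t_1$. Each light vertex is within distance $D$ of $Y$, and thus within distance $2D$ of $t_1$. This settles all pairs that contain a heavy vertex.

Two light vertices are within distance $D$ of some $x\in Y$ and $y\in Y$, respectively. Suppose that $x$ is removed in round $j$ and $y$ is not removed earlier. Then both are joined to $t_j$, and $|xt_j|\leq 2D/3$. The route through $t_j$ has length at most $D+2D/3+D+D$. \qed
\end{proof}

\begin{lemma}\label{lem:count}
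The algorithm adds at most $36k+1$ shortcuts.
\end{lemma}
\begin{proof}
The balls $B(x,D/3)$ for $x\in X$ are disjoint, so Step~3 adds at most $|X|\leq 6\mu(V)\leq 12k$ shortcuts. The balls $B(y,D/2)$ for $y\in Y$ are also disjoint. Let $w_1\geq w_2\geq\cdots\geq w_{|Y|}$ be their weights, so that $\sum_i w_i\leq 2k$.

Consider a round that starts with $|R|=r\geq 2$ and removes $g$ vertices. Let $R'$ consist of the $r'=\lfloor r/2\rfloor+1$ vertices of $R$ whose balls have the smallest weights. Each of these weights is at most $w=w_{\lceil r/2\rceil}$. Inequality~\eqref{equ:lp} applies to any two vertices of $R'$, and in particular $w\geq 1/2$.

For distinct $x,y\in R'$, let $J(x,y)=I(x,y)\setminus B(x,D/3)$. Since $x$ and $y$ are light,
$$\mu(J(x,y))+\mu(J(y,x))\geq 2/3.$$
Every $p\in J(x,y)$ satisfies $|px|\leq D/2$ and $|py|\leq 2D/3$. By the greedy choice, for fixed $x$ and $p$ there are at most $g-1$ vertices $y\in R'\setminus\{x\}$ with $p\in J(x,y)$. Summing over all pairs of $R'$ gives $r'(r'-1)/3\leq r'w(g-1)$. Therefore,
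$$r\leq 2(r'-1)+1\leq 6w(g-1)+1\leq 6wg\leq 6\sum_{i=r-g+1}^{r}w_{\lceil i/2\rceil}.$$
The round adds at most $r$ shortcuts, and different rounds have disjoint ranges of $i$. So the rounds with $r\geq 2$ add at most $12\sum_i w_i\leq 24k$ shortcuts in total. At most one round has $r=1$. \qed
\end{proof}

Lemmas~\ref{lem:lp}, \ref{lem:ratio}, and~\ref{lem:count} together give the following.

\begin{theorem}\label{theo:algo}
The diameter has a $(37,11/3)$-approximation in every metric space.
\end{theorem}

\section{Unit Lengths and Arbitrary Lengths}
\label{sec:other}

\subsection{Unit Lengths}
\label{sec:unit}

Here every edge and every shortcut has length $1$. Fix an integer $L\geq 2$. Apply Lemma~\ref{lem:layers} with $h=2$ and $q=4c(L+2)+1$, and let $k=2\kappa$. A {\em thread} from $u$ to $v$ is a path of $L$ edges whose interior vertices are new.

We start with the vertices $V_1\cup V_2\cup\{s\}$ and a thread from $s$ to each vertex of $V_1$. For each $x\in V_2$, we declare $x$ {\em active} with depth $0$, and process each resulting active vertex $v$, of depth $z$, as follows.
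\begin{itemize}
\item If $z<L$, add a thread from $v$ to every parent of $x$. The $i$-th interior vertex of each such thread becomes active with depth $z+i$.
\item If $z\geq L$, add a thread from $v$ to $s$. Its interior vertices are not active.
\end{itemize}
We say that $x$ {\em owns} itself and the interior vertices of these threads. The vertices owned by $x$ induce a tree of constant size, and the depth of an active vertex is its distance from $x$ in this tree. A thread is a {\em child} of another if it starts at an interior vertex of the other. The graph $G$ consists of two copies of this construction, called halves, which share only $s$.

\begin{observation}\label{obser:near}
Every vertex is at distance less than $L$ from at most $L+1$ vertices of $V_1$, and $s$ is at distance at least $L$ from all of them.
\end{observation}
\begin{proof}
Consider a simple path of fewer than $L$ edges from $b\in V_1$ to a vertex $u\neq b$. It begins on a thread $\theta$ that ends at $b$. It cannot traverse a whole thread, so it can leave its current thread only by entering a child. Hence $u$ is interior to $\theta$ or to a descendant of $\theta$. In particular, $u\notin V_1\cup\{s\}$. A thread has at most $L$ proper ancestors, because their starting depths are distinct and less than $L$. So for a given $u$ there are at most $L+1$ choices of $\theta$. \qed
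\end{proof}

If $\varphi$ is satisfiable, take a cover of size at most $\kappa$ in each half. Every vertex is within distance $L$ of $s$ or of one of the covers. Joining $s$ to both covers brings all vertices within distance $L+1$ of $s$.

Suppose $\varphi$ is unsatisfiable and $|F|\leq ck$. As before, an {\em exit} is $s$ or an endpoint of $F$. Fix one half. For each endpoint $u$, put into $Z$ the owner of $u$ in this half, if any, and all $b\in V_1$ with $d_G(u,b)<L$. By Observation~\ref{obser:near}, $|Z|\leq 2ck(L+2)<q\kappa$, so some $x\in V_2$ is $Z$-clean.

A path in $G$ from $x$ to an exit must leave the tree owned by $x$. It first does so either at $s$, after at least $2L$ edges, or at a parent $b$ of $x$, after at least $L$ edges. Since $b\notin Z$, every exit is at distance at least $L$ from $b$. Thus $x$ is at distance at least $2L$ from all exits in $G$. The other half has a vertex $y$ with the same property. Every path from $x$ to $y$ in $G+F$ contains an exit, and its parts before the first exit and after the last one lie in $G$. Hence $d_{G+F}(x,y)\geq 4L$.

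\begin{theorem}\label{theo:unit}
For unit lengths and all constants $c\geq 1$ and $L\geq 2$, it is NP-hard to distinguish whether $k$ shortcuts can achieve radius at most $L+1$, or any $ck$ shortcuts leave the diameter at least $4L$. Hence, unless P${}={}$NP, neither objective has a $(c,2-\epsilon)$-approximation for any $\epsilon>0$, even with a constant additive error.
\end{theorem}

With $D=2L+2$, the gap for the diameter is $D$ versus $2D-4$. This matches the bound $2D^*+2$ of~\cite{BGP} up to an additive constant. For the radius, the algorithm in the remark of Section~\ref{sec:radius} achieves $2r^*+2$ in this model.

\subsection{Arbitrary Lengths}

Finally, let each pair of vertices have an arbitrary nonnegative length, as in~\cite{FGGM}.

We first describe a {\em block}. It has {\em junctions} $u_0,\ldots,u_N$. For each literal occurrence $o$ in the $j$-th clause of $\varphi$, it has a {\em route}, which is a sequence of vertices from $u_{j-1}$ to $u_j$. The interior of the route consists of a vertex $v_o$, followed by one vertex $v_{o,o'}$ for each occurrence $o'$ of the complementary literal in another clause. The lengths are as follows.
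\begin{itemize}
\item Consecutive vertices of a route form a shortcut of length $0$.
\item Every other pair that consists of $u_0$ and an interior vertex of a route is a shortcut of length $1$.
\item Each pair $v_{o,o'},v_{o',o}$ is an edge of length $1$.
\end{itemize}
We chain $M\geq 3$ blocks by identifying the last junction of each with the first junction of the next. Let $G_0$ be the resulting graph, whose edges form a matching. Let $k$ be the number of its components minus one, so that $k<n$. We obtain a connected graph $G$ from $G_0$ by making every pair that has no length yet an edge of length $M$.

If $\varphi$ is satisfiable, fix a satisfying assignment. In each block and for each clause, add the shortcuts along the route of one true literal. They form a path of length $0$ through all junctions, with at most one vertex in each component of $G_0$. Attach every other component to the first junction of its block by a shortcut of length at most $1$. This uses $k$ shortcuts in total, so $r^*\leq 2$ and $D^*\leq 4$.

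Conversely, suppose that $|F|\leq k$ and that $G+F$ has diameter less than $M$. No shortest path uses an edge of length $M$, so $G_0+F$ is connected and has the same diameter. By the choice of $k$, it is a tree. Its path between the two ends of the chain crosses all $M$ blocks, and so it crosses some block with length $0$. In that block it follows a complete route for each clause. No two of these routes belong to complementary literals, because an edge of $G_0$ would then close a cycle. Hence $\varphi$ is satisfiable.

The gap is thus at least $M/4$ for both objectives, while $n=O(MN^2)$. Taking $M$ to be a large enough power of $N$ gives our last result.

\begin{theorem}\label{theo:arbitrary}
For arbitrary lengths and every $\epsilon>0$, it is NP-hard to approximate the radius or the diameter within $n^{1-\epsilon}$ using $k$ shortcuts, even when $k<n$. In particular, the ratio $3k+2$ of~\cite{FGGM} cannot be improved to $k^{1-\epsilon}$ unless P${}={}$NP.
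\end{theorem}

\begin{thebibliography}{99}

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
{\em Journal of the ACM}, 45:501--555, 1998.

\bibitem{Bilo}
D.~Bil\`o.
Almost optimal algorithms for diameter-optimally augmenting trees.
{\em Theoretical Computer Science}, 2022. arXiv:1809.08822.

\bibitem{BGLP}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, and L.~Pep\`e Sciarria.
Finding diameter-reducing shortcuts in trees.
{\em Journal of Computer and System Sciences}, 153:103658, 2025.

\bibitem{BGP}
D.~Bil\`o, L.~Gual\`a, and G.~Proietti.
Improved approximability and non-approximability results for graph diameter decreasing problems.
{\em Theoretical Computer Science}, 417:12--22, 2012.

\bibitem{Chuzhoy}
J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer, and J.~Naor.
Asymmetric $k$-center is $\log^* n$-hard to approximate.
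{\em Journal of the ACM}, 52:538--551, 2005.

\bibitem{DGKR}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
{\em SIAM Journal on Computing}, 34:1129--1146, 2005.

\bibitem{Feige}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
{\em Journal of the ACM}, 45:634--652, 1998.

\bibitem{FLT}
U.~Feige, L.~Lov\'asz, and P.~Tetali.
Approximating min sum set cover.
{\em Algorithmica}, 40:219--234, 2004.

\bibitem{FGGM}
F.~Frati, S.~Gaspers, J.~Gudmundsson, and L.~Mathieson.
Augmenting graphs to minimize the diameter.
{\em Algorithmica}, 72:995--1010, 2015.

\bibitem{Grosse}
U.~Gro{\ss}e, J.~Gudmundsson, C.~Knauer, M.~Smid, and F.~Stehn.
Fast algorithms for diameter-optimally augmenting paths and trees.
arXiv:1607.05547, 2016.

\bibitem{GS}
J.~Gudmundsson and Y.~Sha.
Algorithms for radius-optimally augmenting trees in a metric space.
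In {\em Proc.\ WADS}, 2021.

\bibitem{GSY}
J.~Gudmundsson, Y.~Sha, and F.~Yao.
Augmenting graphs to minimize the radius.
In {\em Proc.\ ISAAC}, LIPIcs 212, pages 45:1--45:20, 2021.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
{\em Journal of Computer and System Sciences}, 63:512--530, 2001.

\bibitem{JKVW}
C.~Jin, Y.~Kirkpatrick, V.~Vassilevska Williams, and N.~Wein.
Beyond 2-approximation for $k$-center in graphs.
In {\em Proc.\ SODA}, 2025. arXiv:2503.09468.

\bibitem{JW}
C.~Johnson and H.~Wang.
A linear-time algorithm for radius-optimally augmenting paths in a metric space.
In {\em Proc.\ WADS}, 2019. arXiv:1904.12061.

\bibitem{KLM}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi.
On the parameterized complexity of approximating dominating set.
{\em Journal of the ACM}, 66, article 33, 2019.

\bibitem{LMS}
C.-L.~Li, S.~T.~McCormick, and D.~Simchi-Levi.
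On the minimum-cardinality-bounded-diameter and the bounded-cardinality-minimum-diameter edge addition problems.
{\em Operations Research Letters}, 11:303--308, 1992.

\bibitem{NS}
G.~Narasimhan and M.~Smid.
{\em Geometric Spanner Networks}.
Cambridge University Press, 2007.

\bibitem{Raz}
R.~Raz.
A parallel repetition theorem.
{\em SIAM Journal on Computing}, 27:763--803, 1998.

\bibitem{Wang}
H.~Wang.
An improved algorithm for diameter-optimally augmenting paths in a metric space.
{\em Computational Geometry}, 2018. arXiv:1608.04456.

\bibitem{WZ}
H.~Wang and Y.~Zhao.
A linear-time algorithm for discrete radius optimally augmenting paths in a metric space.
arXiv:2006.14093, 2020.

\end{thebibliography}

\end{document}
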